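\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{F_{\mathbf{A}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\GC}{\Gamma_{\mathbf{C}}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bm}{{\boldsymbol\mu}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}[1]{{}^{t}{#1}}

\newtheorem{thm}{Theorem}[section]
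\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Main}{Main Result}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Uniform integrality by way of the open orbit]{Uniform integrality of Rankin--Selberg critical values for $\GL_n\times\GL_{n-1}$ by way of the open orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hara, Miyazaki and Namikawa on the uniform integrality and Galois equivariance of critical Rankin--Selberg $L$-values over a totally imaginary field. The archimedean zeta integral is computed directly, as a product of Tate integrals and one Gaussian moment of minors. At primes dividing the number of roots of unity in the field, the integrality holds with that number as an extra factor, and an example shows that the factor is necessary.
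\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}
To ask for congruences between the critical values of an $L$-function, one must first divide all of them by a single period and know that the quotients are integral. For $\GL_n\times\GL_{n-1}$, the modular symbols of Kazhdan, Mazur and Schmidt \cite{kms}, in the form developed by Raghuram \cite{rag}, express a cup product as a critical value times an archimedean constant. Sun \cite{sun} proved that this constant is nonzero, and Li, Liu and Sun \cite{lls} found how it varies with the critical point. Over a totally imaginary field, Hara, Miyazaki and Namikawa \cite{hmn} determined the constant exactly. They deduced that all critical values are $p$-integral relative to one $p$-optimal choice of the Whittaker periods of \cite{rs}, a property which they call {\em uniform integrality}. Our aim is a simpler proof of their theorem.

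\subsection{Main result and comparison with earlier work}
Let $F$ be a totally imaginary number field with $w_F$ roots of unity, and let $n\geq2$. Let $\Pi$ and $\Pi'$ be cohomological cuspidal representations of $\GL_n(\A)$ and $\GL_{n-1}(\A)$, of weights $\bl$ and $\bm$. Suppose that $\Pi'$ is unramified at all finite places and that $\bl^\vee$ interlaces $\bm+m_0$ for some $m_0\in\Z$. Fix an isomorphism $\C\cong\C_p$, and let $\cO\subset\C$ correspond to the valuation ring of $\C_p$. If $\Q(\Pi,\Pi')$ is the compositum of the two rationality fields, then $\Q(\Pi,\Pi')\cap\cO$ is its ring of integers localised at the chosen prime above $p$.

\begin{Main}[see Theorem~\ref{thm:II}]
Suppose that
\begin{equation}\label{eq:bound}
p>\lambda_{\sigma,1}-\lambda_{\sigma,n}+n-2\qquad\text{for every }\sigma\colon F\to\C .
\end{equation}
For a critical point $\frac12+m$ of the complete $L$-function put
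\[
\cL(m,\Pi,\Pi')=\mathcal C(m,\Pi\times\Pi')\,\frac{L(\frac12+m,\Pi\times\Pi')}{p^{\rb}(\Pi)\,p^{\rb}(\Pi')},
\]
with the constant \eqref{eq:C} and the $p$-optimal periods of Definition~\ref{dfn:period}. Then $w_F\,\cL(m,\Pi,\Pi')$ lies in $\Q(\Pi,\Pi')\cap\cO$, and $\alpha(\cL(m,\Pi,\Pi'))=\cL(m,{}^\alpha\Pi,{}^\alpha\Pi')$ for all $\alpha\in\Aut(\C)$.
\end{Main}

\begin{rmk}
The bound, the constant and the periods are those of \cite{hmn}; see Remark~\ref{rem:dictionary}. Their hypothesis that the conductor of $\Pi$ be prime to the discriminant is not needed. So we recover their equivariance statement for every $p$ satisfying \eqref{eq:bound}, and their integrality statement exactly as it stands when $p\nmid w_F$. The factor $w_F$ does not appear in the arXiv text of \cite{hmn}, to which we refer throughout. It arises because the roots of unity act trivially on the symmetric space, and it cannot be dropped: Appendix~\ref{sec:example} gives an example in which \eqref{eq:bound} holds for all $p$ and $\cL=\pm1/w_F=\pm1/6$.
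\end{rmk}

The proof in \cite{hmn} starts from Ishii and Miyazaki's evaluation of zeta integrals at minimal $K$-types \cite{im}, which extends Stade's spherical formula \cite{sta}. To this it adds a Weyl group symmetry of Whittaker functions, an integral theory of Gel'fand--Tsetlin bases and a computation of Clebsch--Gordan coefficients. Jin and Tian \cite{jt} have recently shortened the archimedean part by reducing it to trivial coefficients through the period relations of \cite{jls}; they still use \cite{im} and Gel'fand--Tsetlin bases. We use none of these results. What we quote is the standard theory behind the definition of the periods and the unfolding of the global integral, together with Tate's local functional equation.

Several ideas are borrowed. Multiplying branching functionals on highest weight vectors is a device of \cite{sun,lls}. Proposition~\ref{prop:tate} is, up to the choice of a base point, a case of the theorem of Li, Liu, Su and Sun \cite{llss} comparing zeta integrals with integrals over an open orbit. They argue by induction with Godement sections. We give a direct proof in the coordinates of Lusztig and of Berenstein, Fomin and Zelevinsky \cite{bfz}; a related change of variables is applied to Stade's formula in \cite{osz}. Ditlevsen and Frahm \cite{df} deduce a real analogue of Proposition~\ref{prop:Lambda} from the spherical zeta integral, whereas we argue in the opposite direction. The proof of Proposition~\ref{prop:integral} uses the classical linkage argument for the lowest alcove \cite{cl}, \cite[II.5.6]{jan}. The global argument follows \cite{rag,hmn}.

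\subsection{Strategy and organisation}
The lower triangular subgroups of $\GL_n$ and $\GL_{n-1}$ have an open double coset in $\GL_n$, and its relative invariants $\theta$ are monomials in $2n-1$ minors. On translates of highest weight vectors, each branching pairing is such a monomial. This makes the pairing integral. It also shows that the three pairings which enter the cup product at a complex place multiply to a single $\theta$. The zeta integral then splits into two factors. One is an integral over the flag variety, in which this $\theta$ cancels and a Gaussian moment remains. The other is the integral of a monomial against the Whittaker character, which is a product of Tate integrals.

Section~\ref{sec:main} contains the definitions, the statements and the global argument. The algebraic assertions are proved in Section~\ref{sec:algebra} and the archimedean formula in Section~\ref{sec:arch}. The appendix is not used in the proofs.

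\subsection{Basic notation}
For $z\in\C$ put $\|z\|=z\bar z$ and $\psi(z)=\exp(2\pi\ii(z+\bar z))$. Let $dz$ be twice the Lebesgue measure, and $d^\times z=dz/\|z\|$. Put $\GC(s)=2(2\pi)^{-s}\Gamma(s)$ and $\rb_n=n(n-1)/2$.

Write $G_n=\GL_n(\C)$ and $K_n=\mathrm U(n)$, and embed $\GL_{n-1}$ in the upper left corner of $\GL_n$. Let $B_n\subset G_n$ be the {\em lower} triangular group and $N_n$ the {\em upper} unipotent group. The latter carries the measure $du=\prod du_{ij}$ and the character $\psi(u)=\psi(\sum_l u_{l,l+1})$. Let $db$ be the left Haar measure on $B_{n-1}$ which equals $\prod_{i\geq j}db_{ij}$ at the identity. The Haar measure $dh$ on $G_{n-1}$ is fixed by
\begin{equation}\label{eq:dh}
\int_{G_{n-1}}\phi(h)\,dh=\pi^{1-n}\int_{B_{n-1}}\phi(b)\,db\qquad\text{for right $K_{n-1}$-invariant }\phi .
\end{equation}
Let $w_n$ be the antidiagonal permutation matrix, and let $u_0\in N_n$ have all entries above the diagonal equal to $1$.

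For a tuple $\chi$ of characters of $\C^\times$ and $b\in B_n$ put $\chi(b)=\prod\chi_i(b_{ii})$. For $\nu\in\C^n$ put $\|b\|^\nu=\prod\|b_{ii}\|^{\nu_i}$. A weight $\lambda\in\Z^n$ is regarded as the tuple of characters $z^{\lambda_i}$. We write $\lambda^\vee=(-\lambda_n,\dots,-\lambda_1)$, $\ell(\lambda)=\sum\lambda_i$ and $\rho_n=(\frac{n+1}2-i)_i$. A scalar added to a tuple is added to each entry. Interlacing, written $\lambda\succeq\mu$, means $\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\mu_{n-1}\geq\lambda_n$.

\section{Main results}\label{sec:main}

\subsection{Setting}
We keep the hypotheses of the introduction. The field $F$ has $r$ complex places, and we identify each with one of its two embeddings. That $\Pi$ has weight $\bl=(\lambda_\sigma)_\sigma$ means that it has cohomology with coefficients in $\widetilde V(\bl^\vee)=\bigotimes_\sigma V_{\lambda_\sigma^\vee}$, where $V_\lambda$ is irreducible of highest weight $\lambda$. By \cite{clo} there are integers $\sw,\sw'$ with $\lambda_{\bar\sigma}^\vee=\lambda_\sigma-\sw$ and $\mu_{\bar\sigma}^\vee=\mu_\sigma-\sw'$. At a complex place $v$ put
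\begin{equation}\label{eq:e}
e=2\lambda_v^\vee+2\rho_n+\sw,\qquad e'=2\mu_v^\vee+2\rho_{n-1}+\sw' .
\end{equation}
Then $\Pi_v$ is induced from the characters $(z/|z|)^{-e_i}\|z\|^{\sw/2}$, and likewise for $\Pi'_v$, so that
\[
L(s,\Pi_v\times\Pi'_v)=\prod_{i,j}\GC\bigl(s+\tfrac{\sw+\sw'}2+\tfrac{|e_i+e'_j|}2\bigr).
\]
Under our hypotheses, $\frac12+m$ is critical exactly when $\lambda_\sigma^\vee\succeq\mu_\sigma+m$ for all $\sigma$ \cite[\S2.4]{rag}. We fix such an $m$.

\subsection{Minors and pairings}
For $g\in G_n$ put
\[
\Delta_k(g)=\det(g_{i,n+1-j})_{i,j\leq k}\quad(1\leq k\leq n),\qquad
\Delta'_k(g)=\det(-g_{i,n-j})_{i,j\leq k}\quad(1\leq k<n),
\]
and let $\Omega$ be the set where none of these vanishes. For tuples $\chi,\chi'$ of $n$ and $n-1$ characters, define on $\Omega$
\[
\theta_{\chi,\chi'}=\chi_n(\Delta_n)\prod_{k=1}^{n-1}\frac{(\chi_k\chi'_{n-k})(\Delta_k)}{(\chi_{k+1}\chi'_{n-k})(\Delta'_k)} .
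\]
This is multiplicative in $(\chi,\chi')$. In the list $\Delta_1,\Delta'_1,\Delta_2,\dots,\Delta_n$, row $k$ of $g$ occurs from $\Delta_k$ onwards, and column $n-k$ from $\Delta'_k$ onwards. The characters therefore telescope:
\begin{equation}\label{eq:law}
\theta_{\chi,\chi'}(bgb')=\chi(b)\,\theta_{\chi,\chi'}(g)\,\chi'(b')^{-1}\qquad(b\in B_n,\ b'\in B_{n-1}).
\end{equation}

Let $\mathfrak p_n=\mathrm M_n(\C)$ be the complexified space of hermitian matrices, with coordinates $x_{ij}$ and with $G_n$ acting by conjugation. Put
\[
\omega_n=\bigwedge_{i=1}^{n-1}\bigwedge_{j=1}^{i}x_{i+1,j}\in{\bigwedge}^{\rb_n}\mathfrak p_n^\vee,\qquad
\mE=\Bigl(\bigwedge_{i=1}^{n-1}\bigwedge_{j=1}^{i}x_{ij}\Bigr)\wedge w_{n-1}\omega_{n-1}\in{\bigwedge}^{(n-1)^2}\mathfrak p_{n-1}^\vee .
\]
Then $\omega_n$ is a highest weight vector of weight $2\rho_n$. The rule $\omega|_{\mathfrak p_{n-1}}\wedge\omega'=\mathrm s(\omega,\omega')\,\mE$ defines a $G_{n-1}$-invariant pairing $\mathrm s$ of forms of degrees $\rb_n$ and $\rb_{n-1}$. Put $J(g)=\mathrm s(\tr g\,\omega_n,\omega_{n-1})$.

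\begin{lem}\label{lem:orbit}
The set $\Omega$ is a single double coset of $B_n$ and $B_{n-1}$. Moreover
\begin{align}
J&=(-1)^{\rb_n}\theta_{2\rho_n,2\rho_{n-1}}=(-1)^{\rb_n}\Delta_n^{1-n}\textstyle\prod_{k<n}\Delta_k\Delta'_k,\label{eq:J}\\
\theta_{\lambda,\mu}(w_n\tr g^{-1}w_{n-1})&=(-1)^{\ell(\mu)}\theta_{\lambda^\vee,\mu^\vee}(g)\qquad(\lambda\in\Z^n,\ \mu\in\Z^{n-1}),\label{eq:flip}\\
\int_{B_{n-1}}\phi(gb)\,db&=\int_{N_n}\phi(x)\,\|J(x)\|^{-1}dx\qquad(g\in\Omega,\ \phi\text{ left $B_n$-invariant}),\label{eq:measure}
\end{align}
where either integral converges absolutely if the other does.
\end{lem}

For a dominant $\lambda$ and a subring $A\subset\C$, let $V_\lambda(A)$ be the $A$-span of the functions on $G_n$ obtained by multiplying $\det^{\lambda_n}$, for each $k<n$, by $\lambda_k-\lambda_{k+1}$ minors of size $k$ taken from the first $k$ rows. The group $\GL_n(A)$ acts by right translation, and $V_\lambda=V_\lambda(\C)$. Taking only leading principal minors gives a highest weight vector $v_\lambda$.

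Let $l\in\Z$ and $\lambda^\vee\succeq\mu-l$. By the branching rule there is a nonzero pairing of $V_\lambda$ with $V_\mu$, unique up to a scalar, such that $\langle hv,hv'\rangle^{(l)}=(\det h)^l\langle v,v'\rangle^{(l)}$ for $h\in G_{n-1}$. The function $\langle\tr g\,v_\lambda,v_\mu\rangle^{(l)}$ is nonzero by irreducibility, and it obeys \eqref{eq:law} for $(\lambda,\mu-l)$. By Lemma~\ref{lem:orbit} we may normalise the pairing so that
\begin{equation}\label{eq:pairing}
\langle\tr g\,v_\lambda,v_\mu\rangle^{(l)}=\theta_{\lambda,\mu-l}(g).
\end{equation}

\begin{prop}\label{prop:integral}
This pairing maps $V_\lambda(\Q)\times V_\mu(\Q)$ to $\Q$. If $p>\lambda_1-\lambda_n+n-2$, it maps $V_\lambda(\cO)\times V_\mu(\cO)$ to $\cO$.
\end{prop}

Lemma~\ref{lem:orbit} and Proposition~\ref{prop:integral} are proved in Section~\ref{sec:algebra}.

\subsection{The cup product}\label{subsec:cup}
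Let $\mathcal K\subset\GL_n(\widehat{\mathfrak r}_F)$ consist of the matrices whose last row is $(0,\dots,0,1)$ modulo the conductor of $\Pi$; here $\mathfrak r_F$ is the ring of integers. Put $\mathcal K'=\GL_{n-1}(\widehat{\mathfrak r}_F)$ and
\[
Y=\GL_n(F)\backslash\GL_n(\A)/(\C^\times K_n)^r\mathcal K,\qquad
\cY=\GL_{n-1}(F)\backslash\GL_{n-1}(\A)/K_{n-1}^r\mathcal K' .
\]
Let $\cV$ be the sheaf on $Y$ whose sections are the locally constant $\widetilde V(\bl^\vee)$-valued functions $\phi$ of $g\in\GL_n(\A)/(\C^\times K_n)^r\mathcal K$ which are left $\GL_n(F)$-equivariant. Through $\C\cong\C_p$, each $\sigma$ extends to $F\otimes\Q_p$, so the $p$-component $g_p$ acts on $\widetilde V(\bl^\vee)$. The condition $g_p^{-1}\phi(g)\in\bigotimes_\sigma V_{\lambda_\sigma^\vee}(\cO)$ defines a subsheaf $\cV_\cO$. Define $Y'$, $\cV'$ and $\cV'_\cO$ in the same way for $\Pi'$.

For $\alpha\in\Aut(\C)$, apply $\alpha$ to the coefficients of polynomials and move the tensor factor $\sigma$ to the position $\alpha\circ\sigma$. This gives an $\alpha$-linear map $\tw_\alpha$ onto the coefficient module of weight ${}^\alpha\bl=(\lambda_{\alpha^{-1}\circ\sigma})_\sigma$, and hence a map on cohomology.

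The space $\cY$ has dimension $r(\rb_n+\rb_{n-1})$. It maps to $Y'$, and it maps properly to $Y$ \cite[Lemma~2.7]{ash}. The tensor product over $\sigma$ of the pairings \eqref{eq:pairing} defines a pairing of the pulled back sheaves into the constant sheaf $\C$, namely
\[
(\phi,\phi')\longmapsto|\det h_{\rm fin}|^m\langle\phi(h),\phi'(h)\rangle^{(m)}
=\Bigl(|\det h_{\rm fin}|\prod_\sigma\sigma(\det h_p)\Bigr)^m\langle h_p^{-1}\phi(h),h_p^{-1}\phi'(h)\rangle^{(m)} .
\]
The bracket is a unit of $\cO$. Taking the cup product and evaluating on the integral fundamental class of the space $\cY$, we obtain
\[
[\,\cdot\,,\cdot\,]\colon H_{\rm c}^{r\rb_n}(Y,\cV)\times H^{r\rb_{n-1}}(Y',\cV')\longrightarrow\C .
\]
Call a class {\em integral} if it comes from cohomology with coefficients in $\cV_\cO$ or $\cV'_\cO$. Under \eqref{eq:bound}, Proposition~\ref{prop:integral} and functoriality give
\begin{equation}\label{eq:formal}
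[\tw_\alpha x,\tw_\alpha x']=\alpha([x,x']),\qquad [x,x']\in\cO\quad\text{if $x$ and $x'$ are integral.}
\end{equation}

To fix the orientation, represent $G_{n-1}/K_{n-1}$ by the $b\in B_{n-1}$ with positive diagonal entries $a_i$. At the identity we have $x_{ii}=da_i$ and $x_{ij}=\overline{x_{ji}}=\frac12db_{ij}$ for $i>j$ as differential forms, while \eqref{eq:dh} is the measure $\prod4\,da_i\prod_{i>j}db_{ij}$. So $(\ii)^{\rb_{n-1}}\mE$ is a real form of density $2^{-n(n-1)}dh$. We orient $\cY$ by the product of these forms over the complex places, times the sign $(-1)^{\rb_n\rb_{n-1}\rb_r}$ which arises when a cup product is regrouped place by place.

\subsection{Explicit generators and the archimedean zeta integral}
Fix a complex place $v$ and write $\lambda=\lambda_v$, $\mu=\mu_v$. The coefficient module at $v$ is $V_{\lambda^\vee}\otimes V_{\lambda-\sw}$, where $g$ acts on the second factor through $\bar g$. The vector
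\[
\me=\omega_n\otimes v_{\lambda^\vee}\otimes w_nv_{\lambda-\sw}\in{\bigwedge}^{\rb_n}\mathfrak p_n^\vee\otimes V_{\lambda^\vee}\otimes V_{\lambda-\sw}
\]
has weight $e$ under the diagonal torus of $K_n$. For $\nu\in\C^n$ put $\chi_i(z)=(z/|z|)^{-e_i}\|z\|^{\nu_i}$. For $\varepsilon=\pm1$ define
\begin{gather*}
\Phi_\nu(bk)=\chi(b)\|b\|^{-\rho_n}\,k^{-1}\me\quad(b\in B_n,\ k\in K_n),\qquad
\Gamma(\nu;e)=\prod_{i<j}\GC\bigl(1+\nu_j-\nu_i+\tfrac{e_i-e_j}2\bigr),\\
\mW^\varepsilon_\nu(g)=(\varepsilon\ii)^{\sum_i(n-i)e_i}\,\Gamma(\nu;e)\int_{N_n}\Phi_\nu(ug)\,\psi(u)^{-\varepsilon}du .
\end{gather*}
The Jacquet integral of a smooth section $f$ converges absolutely if $\re\nu_1<\dots<\re\nu_n$. It extends to all $\nu$, holomorphically in $\nu$ and continuously in $(\nu,f|_{K_n})$ \cite[Theorem~15.4.1]{wal}. Let $\mW_v^\varepsilon$ be the value at $\nu=(\sw/2,\dots,\sw/2)$. Since $\mW_v^\varepsilon(gk)=k^{-1}\mW_v^\varepsilon(g)$, it is a relative Lie algebra cochain of degree $\rb_n$ with values in the Whittaker model of $\Pi_v$. This is our generator of the cohomology in the bottom degree.

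Primes denote the corresponding objects for $\Pi'$. Put $\Psi_v=\mathrm s\otimes\langle\,,\rangle^{(m)}\otimes\langle\,,\rangle^{(m)}$, a $K_{n-1}$-invariant pairing.

\begin{thm}[Main Result I]\label{thm:I}
For $\re s$ large,
\[
\int_{N_{n-1}\backslash G_{n-1}}\Psi_v\bigl(\mW_v^+(h),\mW_v'^-(h)\bigr)\|\det h\|^{s-\frac12}dh
=(-\ii)^{(n-1)\sw'}(-1)^{(m+1)\rb_n}L(s,\Pi_v\times\Pi'_v).
\]
\end{thm}

The proof occupies Section~\ref{sec:arch}.

\subsection{Uniform integrality}
Let $\psi_F$ be the character of $F\backslash\A$ with component $\psi$ at each complex place. Let $\partial$ be a finite id\`ele generating the different, $D_F=|\partial|^{-1}$ the absolute discriminant, and $\boldsymbol\partial=\diag(\partial^{n-1},\dots,\partial,1)$.

At a finite place $v$, the character $\psi_{F,v}(\partial_v^{-1}\,\cdot\,)^\varepsilon$ is unramified. The corresponding Whittaker model of $\Pi_v$ has a unique $\mathcal K_v$-fixed vector $W_v^\circ$ with $W_v^\circ(1)=1$. The zeta integral of $W_v^\circ$ and $W_v'^\circ$, for opposite signs $\varepsilon$, equals $L(s,\Pi_v\times\Pi'_v)$ when the integral points of $\GL_{n-1}$ and $N_{n-1}$ have volume one \cite{jpss}, \cite[Corollary~3.3]{mat}. Put $W_v^\varepsilon(g)=W_v^\circ(\boldsymbol\partial_vg)$.

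Let $\varphi_\Pi$ be the vector valued cusp form whose $\psi_F^\varepsilon$-Whittaker function, for the self-dual measures, is $\bigotimes_{v\mid\infty}\mW_v^\varepsilon\prod_{v\nmid\infty}W_v^\varepsilon$. It does not depend on $\varepsilon$, because left translation by the rational matrix $\diag((-1)^{n-1},\dots,-1,1)$ changes $\varepsilon$ in every factor. Letting $g_\infty$ act on the coefficients of $\varphi_\Pi(g)$, we get a closed, rapidly decreasing form on $Y$. Such forms compute cohomology with compact support \cite[\S5]{bor}, so we obtain a class $\delta(\Pi)\in H_{\rm c}^{r\rb_n}(Y,\cV)$.

By Clozel \cite[Th\'eor\`emes~3.13, 3.19]{clo}, there is a cuspidal representation ${}^\alpha\Pi$ of weight ${}^\alpha\bl$ with finite part $\Pi_{\rm fin}\otimes_{\C,\alpha}\C$. Moreover, $\tw_\alpha$ maps the line $\C\,\delta(\Pi)$ onto $\C\,\delta({}^\alpha\Pi)$, and this line is defined over the number field $\Q(\Pi)$. Its $\Q(\Pi)$-rational integral elements form a free module of rank one over $\Q(\Pi)\cap\cO$.

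\begin{dfn}\label{dfn:period}
Choose a generator $\eta(\Pi)$ of this module. The {\em $p$-optimal Whittaker periods} are defined by $\delta({}^\alpha\Pi)=p^{\rb}({}^\alpha\Pi)\,\tw_\alpha\eta(\Pi)$ for $\alpha\in\Aut(\C)$, and likewise for $\Pi'$.
\end{dfn}

With $\omega_{\Pi'}$ the central character, put
\begin{equation}\label{eq:C}
\begin{split}
\mathcal C(m,\Pi\times\Pi')={}&\omega_{\Pi'}(\partial)^{-1}D_F^{\,\rb_nm-\frac1{12}(n-1)(n-2)(2n-3)}\\
&\times\bigl(2^{-n(n-1)}(\ii)^{-\rb_{n-1}}(-\ii)^{(n-1)\sw'}(-1)^{(m+1)\rb_n}\bigr)^r .
\end{split}
\end{equation}

\begin{thm}[Main Result II]\label{thm:II}
Assume \eqref{eq:bound}. For every critical point $\frac12+m$ and every $\alpha\in\Aut(\C)$,
\[
[\eta(\Pi),\eta(\Pi')]=w_F\,\cL(m,\Pi,\Pi')\in\Q(\Pi,\Pi')\cap\cO,\qquad
\alpha\bigl(\cL(m,\Pi,\Pi')\bigr)=\cL(m,{}^\alpha\Pi,{}^\alpha\Pi').
\]
\end{thm}

\begin{proof}
On $\cY$ the form representing $\delta(\Pi)$ decreases rapidly and the one representing $\delta(\Pi')$ has moderate growth. So $[\delta(\Pi),\delta(\Pi')]$ is the integral of their wedge product over $\cY$. Each component of $\cY$ is the quotient of $(G_{n-1}/K_{n-1})^r$ by an arithmetic group. The kernel of its action consists of the scalar units of absolute value one at every place, that is, of the $w_F$ roots of unity. Give $\mathcal K'$ volume one and put $\Psi=\bigotimes_v\Psi_v$. By Section~\ref{subsec:cup},
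\[
[\delta(\Pi),\delta(\Pi')]=w_F\bigl(2^{-n(n-1)}(\ii)^{-\rb_{n-1}}\bigr)^r\,I(\tfrac12+m),
\]
where
\[
I(s)=\int_{\GL_{n-1}(F)\backslash\GL_{n-1}(\A)}\Psi(\varphi_\Pi(h),\varphi_{\Pi'}(h))\,|\det h|^{s-\frac12}dh .
\]
The function $I$ is entire. For $\re s$ large it unfolds to the product of the local zeta integrals, formed with the self-dual measures on $N_{n-1}$ \cite[Lecture~5]{cog}. The archimedean factors are given by Theorem~\ref{thm:I}. At a finite place, the substitution $h\mapsto\boldsymbol\partial_v^{-1}h$ gives
\[
\omega_{\Pi'_v}(\partial_v)^{-1}\,|\partial_v|^{-\rb_n(s-\frac12)+\binom n3-\frac12\rb_{n-1}}\,L(s,\Pi_v\times\Pi'_v).
\]
Here $\binom n3$ comes from the modulus character and $\frac12\rb_{n-1}$ from the self-dual measure; their difference is $\frac1{12}(n-1)(n-2)(2n-3)$. Continuing to $s=\frac12+m$, we find
\[
[\delta(\Pi),\delta(\Pi')]=w_F\,\mathcal C(m,\Pi\times\Pi')\,L(\tfrac12+m,\Pi\times\Pi').
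\]
Apply this to $({}^\alpha\Pi,{}^\alpha\Pi')$ and divide by the periods. By \eqref{eq:formal},
\[
w_F\,\cL(m,{}^\alpha\Pi,{}^\alpha\Pi')=[\tw_\alpha\eta(\Pi),\tw_\alpha\eta(\Pi')]=\alpha\bigl([\eta(\Pi),\eta(\Pi')]\bigr).
\]
This gives both equalities. The number $[\eta(\Pi),\eta(\Pi')]$ lies in $\cO$ by \eqref{eq:formal}. It lies in $\Q(\Pi,\Pi')$ because every $\alpha$ fixing that field fixes both classes.
\end{proof}

\begin{rem}\label{rem:dictionary}
We check that our periods are those of \cite{hmn}; no proof depends on this remark. The definitions there are written in Gel'fand--Tsetlin bases, but they are normalised on vectors which are monomials in minors \cite[Lemmas~2.2, 2.4]{hmn}. In terms of these monomials they read as follows.

The duality between $V_\lambda$ and $V_{\lambda^\vee}$ is $\langle gv_\lambda,v\rangle=v(w_ng^{-1})$. The branching pairing is $\langle\,\cdot\,,v_\mu\rangle^{(l)}=\langle\,\cdot\,,v\rangle$, where $v$ is a monomial in the minors with columns $\{1,\dots,k\}$ and $\{1,\dots,k-1,n\}$. As $v(u_0)=1$, this agrees with \eqref{eq:pairing} at $g=w_n\tr u_0^{-1}$, where $\theta=1$, and hence everywhere. The generator is the image of the canonical tensor in $V_{e^\vee}\otimes V_e$ under two $K_n$-maps. The first sends $v$ to the normalised Jacquet integral of the section $k\mapsto v(w_nk)$, and the second sends $v_e$ to $\me$. Since $v(w_nk)=\langle k^{-1}v_e,v\rangle$, the image is $\mW_v^\varepsilon$. (We read the gamma factors of \cite{hmn} as $\GC$, as in \cite{im,jt}.)

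Our lattices are those of \cite{hmn} with scalars extended to $\cO$, which does not change the set of rational integral classes. Our orientation may differ from theirs by a sign depending only on $n$ and $r$. That sign affects $[\,\cdot\,,\cdot\,]$ but not $\cL$.
\end{rem}

\section{The open orbit and highest weight representations}\label{sec:algebra}

\subsection{The open orbit}
\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
We have $(\tr g\,x_{ij})(X)=(g\,\tr X g^{-1})_{ji}$. So $J(g)$ is, up to sign, the determinant of the map which sends $T\in\operatorname{Lie}B_{n-1}$ to the strictly upper triangular part of $gTg^{-1}$. This map is the differential at $1$ of $b\mapsto B_ngbg^{-1}$. Thus $B_ngB_{n-1}$ is open exactly when $J(g)\neq0$.

Put $z=u_0w_{n-1}$. Then $J(z)=\mathrm s(\tr u_0\,\omega_n,w_{n-1}\omega_{n-1})$, and $w_{n-1}\omega_{n-1}=\pm\bigwedge_{i<j}x_{ij}$, so we may restrict $\tr u_0\,\omega_n$ to lower triangular $X\in\mathfrak p_{n-1}$. For $j\leq i$,
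\[
(\tr u_0\,x_{i+1,j})(X)=\sum_{a\geq j}(X_{i+1,a}-X_{i,a})=-X_{ij}+(\text{lexicographically later entries}).
\]
Hence $J(z)=(-1)^{\rb_n}$. The double coset of $z$ is therefore dense, and a rational function obeying \eqref{eq:law} is determined by its value at $z$.

One reads off $\Delta_k(z)=(-1)^{k-1}$ and $\Delta'_k(z)=(-1)^k$, whence $\theta_{\lambda,\mu}(z)=(-1)^{\ell(\mu)}$. Since $J$ obeys \eqref{eq:law} for $(2\rho_n,2\rho_{n-1})$, this proves \eqref{eq:J}. Both sides of \eqref{eq:flip} obey \eqref{eq:law} for $(\lambda^\vee,\mu^\vee)$. Both equal $1$ at $z$, because the matrices defining $\Delta_k$ and $\Delta'_k$ at $w_n\tr u_0^{-1}$ are unipotent. This proves \eqref{eq:flip}.

By \eqref{eq:J}, every double coset in $\Omega$ is open, so there is only one. The stabiliser in $B_{n-1}$ of a point of $B_n\backslash\Omega$ is finite since $J\neq0$, and unipotent by \eqref{eq:law}, hence trivial. So $b\mapsto B_ngb$ is a bijection onto $B_n\backslash\Omega$, and by left invariance the image of $db$ does not depend on $g\in\Omega$. Taking $g=x\in N_n\cap\Omega$, we see that its density at $x$ in the chart $N_n$ is $\|J(x)\|^{-1}$. This proves \eqref{eq:measure}.
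\end{proof}

\subsection{Integral structure}
\begin{proof}[Proof of Proposition~\ref{prop:integral}]
Interlacing says that the exponents of $\Delta_k$ and $\Delta'_k$ in $\theta_{\lambda,\mu-l}$ are nonnegative for $k<n$. So for $g\in\GL_n(A)$ and $h\in\GL_{n-1}(A)$,
\[
\langle\tr g\,v_\lambda,hv_\mu\rangle^{(l)}=(\det h)^l\,\theta_{\lambda,\mu-l}(g\,\tr h^{-1})\in A .
\]
It remains to show that $\GL_n(A)v_\lambda$ spans $V_\lambda(A)$. The same argument then applies to $\mu$, since $\mu_1-\mu_{n-1}\leq\lambda_1-\lambda_n$. For $A=\Q$ this is irreducibility.

For $A=\cO$, Nakayama's lemma reduces us to showing that $v_\lambda$ generates $V_\lambda(\Z)\otimes\overline{\mathbf F}_p$ under $\GL_n(\overline{\mathbf F}_p)$. Its image spans the $\lambda$-weight space, as $v_\lambda(1)=1$. If it did not generate, the quotient by its translates would contain a highest weight vector of a dominant weight $\lambda'\neq\lambda$, with entries in $[\lambda_n,\lambda_1]$.

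Capelli's column determinant $\det(E_{ij}+(T-i)\delta_{ij})$ has integer coefficients and is central in the enveloping algebra of $\mathfrak{gl}_n$ \cite{hu}. On a highest weight vector only its diagonal term survives. Hence
\[
\prod_i(T+\lambda_i-i)\equiv\prod_i(T+\lambda'_i-i)\pmod p .
\]
Now $\{\lambda_i-i\}$ and $\{\lambda'_i-i\}$ are $n$-element subsets of the interval $[\lambda_n-n,\lambda_1-1]$, whose length is at most $p$. Only its two ends can be congruent modulo $p$, and both belong to the first set. The two sets therefore coincide, and $\lambda'=\lambda$, a contradiction.
\end{proof}

\section{Archimedean zeta integrals}\label{sec:arch}

In this section we prove Theorem~\ref{thm:I}. We let the parameters $\nu,\nu'$ vary, and compute in a range where all the integrals we interchange converge absolutely.

\subsection{Unfolding}
\begin{lem}\label{lem:c}
For $k\in K_n$ we have $\Psi_v(k^{-1}\me,\me')=c\,\theta_{e,e'}(\bar k)$, where $c=(-1)^{(m+1)\rb_n+\ell(\mu)+(n-1)\sw'}$.
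\end{lem}

\begin{proof}
Since $k^{-1}=\tr{\bar k}$, the first two of the three pairings equal $(-1)^{\rb_n}\theta_{2\rho_n,2\rho_{n-1}}(\bar k)$ and $\theta_{\lambda^\vee,\mu^\vee-m}(\bar k)$, by \eqref{eq:J} and \eqref{eq:pairing}. By \eqref{eq:pairing} and \eqref{eq:flip}, the third is
\begin{align*}
\langle\tr k\,w_nv_{\lambda-\sw},w_{n-1}v_{\mu-\sw'}\rangle^{(m)}
&=(-1)^{m\rb_{n-1}}\theta_{\lambda-\sw,\mu-\sw'-m}(w_nkw_{n-1})\\
&=(-1)^{m\rb_n+\ell(\mu)+(n-1)\sw'}\theta_{\lambda^\vee+\sw,\mu^\vee+\sw'+m}(\bar k).
\end{align*}
The three pairs of subscripts add up to $(e,e')$.
\end{proof}

Each of these three monomials has nonnegative exponents for $k<n$, and so has $\theta_{e,e'}$. As $e$ and $e'$ are dominant, it follows that
\begin{equation}\label{eq:signs}
e_i+e'_j\geq0\quad(i+j\leq n),\qquad e_i+e'_j\leq0\quad(i+j>n).
\end{equation}

Let $Z(s,\nu,\nu')$ be the integral of Theorem~\ref{thm:I} formed with $\mW_\nu^+$ and $\mW_{\nu'}'^-$. Put
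\[
s_{ij}=s+\nu_i+\nu'_j,\qquad d_{ij}=\tfrac12|e_i+e'_j| .
\]
Let $\mathcal D$ be the convex domain where $\re\nu$ and $\re\nu'$ are strictly increasing and all $\re s_{ij}$ are positive. Let $\mathcal D_0$ be its nonempty open part where all $\re s_{ij}<1/n$.

\begin{lem}\label{lem:convergence}
The integral $Z$ is holomorphic on $\mathcal D$, and there it remains absolutely convergent when the integral defining $\mW_{\nu'}'^-$ is inserted. For $\re s$ large, $Z$ is continuous in $(\nu,\nu')$ near $(\sw/2,\sw'/2)$.
\end{lem}

\begin{proof}
Let $W_f$ be the Jacquet integral of a smooth section $f$ with parameter $\nu$. Let $a=\diag(a_1,\dots,a_n)$ be positive with $a_n=1$, and put $y_l=a_l/a_{l+1}$. Continuity of the Jacquet integral and moderate growth of the principal series give $|W_f(a)|\ll\prod(y_l+y_l^{-1})^{A_0}$, with $A_0$ independent of $f$. If $\re\nu$ is strictly increasing, then also $|W_f(a)|\leq\int|f(ua)|\,du\ll\|a\|^{\re\nu+\rho_n}$. Both bounds are locally uniform in $\nu$. Differentiating $f$ along $E_{l,l+1}$ multiplies $W_f(a)$ by $4\pi\ii\,y_l$. So both bounds persist with an extra factor $\prod(1+y_l)^{-A}$, for every $A$.

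Apply these bounds to $\mW_\nu^+$, and their analogues without the extra factor to $\mW_{\nu'}'^-$. The first bound gives the last assertion. On $\mathcal D$, the second majorises the double integral by a multiple of $\int\prod_{i<n}\|a_i\|^{\re s_{ii}}(1+y_i)^{-A}\,da_i/a_i$, which converges for large $A$.
\end{proof}

From now on let $(s,\nu,\nu')\in\mathcal D_0$. We absorb $s$ into the characters for $G_{n-1}$, putting
\[
\chi'_j(z)=(z/|z|)^{-e'_j}\|z\|^{\nu'_j+s},\qquad
\xi=\chi\,\|\cdot\|^{-\rho_n},\qquad\xi'=\chi'\,\|\cdot\|^{-\rho_{n-1}-\frac12},\qquad\Theta=\theta_{\xi,\xi'} .
\]
Define $f(bk)=\xi(b)\,\theta_{e,e'}(\bar k)$. Unfold $\mW_{\nu'}'^-$, and apply \eqref{eq:dh} and Lemma~\ref{lem:c}. This gives
\begin{equation}\label{eq:unfold}
\begin{gathered}
Z=c\,(\ii)^{\sum(n-i)e_i}(-\ii)^{\sum(n-1-j)e'_j}\,\Gamma(\nu;e)\,\Gamma(\nu';e')\,\pi^{1-n}\cZ,\\
\cZ=\int_{B_{n-1}}\Bigl(\int_{N_n}f(ub)\,\psi(u)^{-1}du\Bigr)\xi'(b)\,db .
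\end{gathered}
\end{equation}
By \eqref{eq:law}, $f/\Theta$ is left $B_n$-invariant and $f(ub)\xi'(b)=\Theta(u)\,(f/\Theta)(ub)$. So for $u\in N_n\cap\Omega$, formula \eqref{eq:measure} gives
\begin{equation}\label{eq:inner}
\int_{B_{n-1}}f(ub)\,\xi'(b)\,db=\Theta(u)\,\Lambda,\qquad\Lambda=\int_{N_n}\frac{f(x)}{\Theta(x)\,\|J(x)\|}\,dx .
\end{equation}
We compute $\Lambda$ first, and then the remaining integral over $u$.

\subsection{Gaussian moments of minors}
Let $X$ be a random $(n-1)\times n$ matrix with independent entries of law $\exp(-2\pi\|z\|)\,dz$. Put $\gamma(s)=\pi\GC(s)$, so that each entry satisfies $\mathbb E\|z\|^{s}=\gamma(1+s)$. Put $D_{2k-1}=\Delta_k(X)$ and $D_{2k}=\Delta'_k(X)$ for $k<n$.

\begin{lem}\label{lem:gauss}
Let $0\leq R\leq2n-2$. Suppose that $q_1,\dots,q_{R+1}\in\C$ satisfy $\re(q_a-q_b)>-\frac12$ whenever $b-a$ is positive and odd. Then, with absolute convergence,
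\[
\mathbb E\prod_{a=1}^R\|D_a\|^{q_a-q_{a+1}-\frac12}
=\prod_{\substack{a<b\leq R+1\\ b-a\text{ odd}}}\gamma(\tfrac12+q_a-q_b)\Big/\prod_{\substack{a<b\leq R\\ b-a\text{ even}}}\gamma(1+q_a-q_b).
\]
\end{lem}

\begin{proof}
All arguments of $\gamma$ have positive real part, so the computation below, run first for $\re q_a$, also proves convergence. Call the left side $I_R$; thus $I_0=1$.

Number the columns of $X$ from the right and put $k=\lceil R/2\rceil$. If $R$ is odd, let $S$ be the block of $X$ with rows $1,\dots,k-1$ and columns $1,\dots,k$. If $R$ is even, let $S$ be the transpose of the block with rows $1,\dots,k$ and columns $2,\dots,k$. In both cases $\pm D_R$ is the determinant of $S$ with one row appended, and that row does not enter $D_1,\dots,D_{R-1}$.

Apply the Gram--Schmidt process to the $k$ rows, and let $L_i$ be the distance from row $i$ to the span of the earlier rows. By unitary invariance, the $L_i$ are independent of one another, of the orthonormalised rows and of the other entries of $X$, and
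\[
\mathbb E\|L_i\|^s=\gamma(k-i+1+s)/\gamma(k-i+1).
\]
(This is Bartlett's decomposition.) We have $|D_R|=L_1\cdots L_k$. For $a<R$, replacing $S$ by its orthonormalisation divides $D_a$ by the product of those $L_i$ for which $a_i:=R-2(k-i)\leq a$. Hence the integrands of $I_R$ and $I_{R-1}$ are one and the same function, independent of the $L_i$, multiplied respectively by
\[
\prod_{i\leq k}\|L_i\|^{q_{a_i}-q_{R+1}-(k-i)-\frac12}\qquad\text{and}\qquad\prod_{i\leq k}\|L_i\|^{q_{a_i}-q_R-(k-i)} .
\]
Therefore $I_R=I_{R-1}\prod_{i\leq k}\gamma(\frac12+q_{a_i}-q_{R+1})/\gamma(1+q_{a_i}-q_R)$. The $a_i$ run through the indices $a\leq R$ of the same parity as $R$, and $\gamma(1)=1$. The lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:Lambda}
The integral $\Lambda$ converges absolutely, and
\[
\pi^{1-n}\,\Gamma(\nu;e)\,\Gamma(\nu';e')\,\Lambda=\prod_{i+j\leq n}\GC(1-s_{ij}+d_{ij})\prod_{i+j>n}\GC(s_{ij}+d_{ij}).
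\]
\end{prop}

\begin{proof}
Put $\kappa=e/2-\nu$ and $\kappa'=e'/2-\nu'-s$, so that $\chi_i(z)=\bar z^{e_i}\|z\|^{-\kappa_i}$ and $\chi'_j(z)=\bar z^{e'_j}\|z\|^{-\kappa'_j}$. Then $f(g)=\theta_{e,e'}(\bar g)f_0(g)$, where $f_0(bk)=\|b\|^{-\kappa-\rho_n}$. The factor $\theta_{e,e'}(\bar g)$ occurs in $\Theta$ too, and cancels. By \eqref{eq:J},
\[
\Lambda=\int_{N_n}f_0(x)P(x)\,dx,\qquad P=\prod_{k<n}\|\Delta_k\|^{\kappa_k+\kappa'_{n-k}}\|\Delta'_k\|^{-\kappa_{k+1}-\kappa'_{n-k}-1}.
\]
Now $P(X)$ is the integrand of Lemma~\ref{lem:gauss} for $R=2n-2$, $q_{2k-1}=\kappa_k$ and $q_{2k}=-\kappa'_{n-k}-\frac12$. By \eqref{eq:signs}, the arguments in its numerator are
\[
1+\kappa_i+\kappa'_j=1-s_{ij}+d_{ij}\quad(i+j\leq n),\qquad-\kappa_i-\kappa'_j=s_{ij}+d_{ij}\quad(i+j>n),
\]
and their real parts are positive. The arguments in its denominator are $1+\kappa_i-\kappa_j$ and $1+\kappa'_i-\kappa'_j$ for $i<j<n$.

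Almost every $X$ is uniquely $bx^\circ$, where $b\in B_{n-1}$ and $x^\circ$ consists of the first $n-1$ rows of some $x\in N_n$. We have $dX=\prod\|b_{ii}\|^{n-i}\prod db_{ij}\,dx$ and $P(bx^\circ)=\prod\|b_{ii}\|^{\kappa_i-\kappa_n-(n-i)}P(x)$. Thus
\[
\mathbb E\,P(X)=\int_{N_n}P(x)\Bigl(\int\exp\bigl(-2\pi\textstyle\sum\|(bx^\circ)_{ij}\|\bigr)\prod_{i<n}\|b_{ii}\|^{\kappa_i-\kappa_n}\prod db_{ij}\Bigr)dx .
\]
Write $x=b_0k$, and absorb the upper left block of $b_0$ into $b$. This multiplies the inner integral by $\prod_{i<n}\|(b_0)_{ii}\|^{-(\kappa_i-\kappa_n)-(n-i)}$, which equals $f_0(x)$ because $\|\det b_0\|=1$. What is left is $\prod_{i<n}\gamma(1+\kappa_i-\kappa_n)$. Hence
\[
\Lambda=\mathbb E\,P(X)\Big/\prod_{i<n}\gamma(1+\kappa_i-\kappa_n).
\]
The denominators now have exactly the arguments of $\Gamma(\nu;e)\Gamma(\nu';e')$. There are $n-1$ more factors $\gamma$ above than below, which accounts for $\pi^{n-1}$. The same computation with real parts proves absolute convergence.
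\end{proof}

\subsection{Tate integrals}
For $u\in N_n$ and $i+j\leq n$, let $M_{i,j}$ be the minor with rows $1,\dots,i$ and columns $j+1,\dots,j+i$. It equals $1$ if $ij=0$. Put
\[
t_{ij}=\frac{M_{i,j}\,M_{i-1,j-1}}{M_{i-1,j}\,M_{i,j-1}}\quad(i,j\geq1,\ i+j\leq n),\qquad\text{so that}\qquad M_{k,l}=\prod_{i\leq k,\ j\leq l}t_{ij}.
\]

\begin{lem}\label{lem:coordinates}
The $t_{ij}$ identify a Zariski open subset of $N_n$ with $(\C^\times)^{\rb_n}$, and
\[
u_{l,l+1}=\sum_{i+j=l+1}t_{ij},\qquad\Theta(u)\,du=\prod_{i+j\leq n}\chi_i(t_{ij})\,\chi'_j(-t_{ij})\,d^\times t_{ij}.
\]
\end{lem}

\begin{proof}
The difference $M_{i,j}-M_{i-1,j}\,u_{i,i+j}$ involves only entries lexicographically before $u_{i,i+j}$. So the $M_{i,j}$ are free coordinates on the set where none vanishes, and
\[
\prod d^\times t_{ij}=\prod d^\times M_{i,j}=\prod\|M_{i-1,j}/M_{i,j}\|\,du=\prod_{k<n}\|\Delta_k\|^{-1}du .
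\]
On $N_n$ we have $\Theta=\theta_{\chi,\chi'}\prod_{k<n}\|\Delta_k\|^{-1}$, $\Delta_k=(-1)^{\rb_k}M_{k,n-k}$ and $\Delta'_k=(-1)^{\rb_{k+1}}M_{k,n-1-k}$. Thus $t_{ij}$ occurs precisely in $\Delta_i,\Delta'_i,\dots,\Delta_{n-j}$, and its character in $\theta_{\chi,\chi'}$ telescopes to $\chi_i\chi'_j$. The signs contribute $\prod_k\chi'_{n-k}(-1)^k=\prod_{i+j\leq n}\chi'_j(-1)$. This proves the second formula.

For the first, fix $l$. For $0\leq i\leq l$ let $Q_i$ be the determinant formed from rows $1,\dots,i,l$ and columns $l+1-i,\dots,l+1$ of $u$. Then $Q_0=u_{l,l+1}$ and $Q_l=0$. Let $i\geq1$ and $j=l+1-i$. The Desnanot--Jacobi identity, applied to the last two rows and the two outer columns of $Q_i$, reads
\[
Q_i\,M_{i-1,j}=Q_{i-1}\,M_{i,j-1}-M_{i-1,j-1}\,M_{i,j}.
\]
So $t_{ij}=Q_{i-1}/M_{i-1,l-i+1}-Q_i/M_{i,l-i}$, and the sum over $i$ telescopes to $Q_0$.
\end{proof}

For a character $\zeta(z)=(z/|z|)^a\|z\|^\sigma$ with $0<\re\sigma<1$, put
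\[
\tau(\zeta)=(-\ii)^{|a|}\,\GC(\sigma+\tfrac{|a|}2)\big/\GC(1-\sigma+\tfrac{|a|}2).
\]
For $\phi\in C_c^\infty(\C^\times)$ write $\widehat\phi(t)=\int\phi(y)\psi(-ty)\,dy$. Tate's local functional equation \cite{tate}, applied to $\phi(y)\psi(-t'y)$, says that
\begin{equation}\label{eq:tate}
\int_{\C^\times}\widehat\phi(t+t')\,\zeta(t)\,d^\times t=\tau(\zeta)\,\widehat{\phi\zeta^{-1}}(t').
\end{equation}

\begin{prop}\label{prop:tate}
We have $\cZ=\Lambda\prod_{i+j\leq n}\chi'_j(-1)\,\tau(\chi_i\chi'_j)$.
\end{prop}

\begin{proof}
The two integrations in \eqref{eq:unfold} cannot be interchanged as they stand, so we first average over the Whittaker character. For $y\in(\C^\times)^{n-1}$, define $\cZ(y)$ like $\cZ$, with $\psi(\sum y_lu_{l,l+1})$ in place of $\psi(u)$. Let $a$ be diagonal with $a_n=1$ and $a_l/a_{l+1}=y_l$. The substitutions $u\mapsto a^{-1}ua$ and $b\mapsto a^{-1}b$ give
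\[
\cZ(y)=\cZ\prod_{i<n}(\chi_i\chi'_i)(a_i)^{-1}=\cZ\prod_l\zeta_l(y_l)^{-1},\qquad\zeta_l=\prod_{i+j=l+1}\chi_i\chi'_j .
\]
By the same substitutions and Lemma~\ref{lem:convergence}, the outer integral in $\cZ(y)$ converges absolutely, with a bound locally uniform in $y$. Choose $\phi_l\in C_c^\infty(\C^\times)$ with $\int\phi_l\zeta_l^{-1}dy=1$. Integrating against $\prod\phi_l(y_l)\,dy_l$, we get
\begin{equation}\label{eq:averaged}
\cZ=\int_{B_{n-1}}\int_{N_n}f(ub)\,\xi'(b)\prod_l\widehat{\phi_l}(u_{l,l+1})\,du\,db .
\end{equation}
Integrate over $b$ first. By \eqref{eq:inner} and Lemma~\ref{lem:coordinates}, the result is
\[
\Lambda\prod_{l=1}^{n-1}\int_{(\C^\times)^l}\widehat{\phi_l}\Bigl(\sum_{i+j=l+1}t_{ij}\Bigr)\prod_{i+j=l+1}\chi_i(t_{ij})\,\chi'_j(-t_{ij})\,d^\times t_{ij}.
\]
These integrals converge absolutely. Indeed, $\widehat{\phi_l}$ is a Schwartz function, and the convolution on $\C$ of functions $\|t\|^{\sigma_i-1}$ with $\sigma_i>0$ and $\sum\sigma_i<1$ is a finite multiple of $\|t\|^{\sum\sigma_i-1}$. This applies because $0<\re s_{ij}<1/n$. As $\Lambda$ converges absolutely too, so does the double integral \eqref{eq:averaged}, which justifies the interchange. Finally, $l$ applications of \eqref{eq:tate} evaluate the $l$-th integral as
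\[
\widehat{\phi_l\zeta_l^{-1}}(0)\prod_{i+j=l+1}\chi'_j(-1)\,\tau(\chi_i\chi'_j),
\]
and the first factor is $1$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:I}]
By \eqref{eq:signs}, Proposition~\ref{prop:tate} reads
\[
\cZ=\Lambda\,(-\ii)^{\sum(n-i)e_i}(\ii)^{\sum(n-j)e'_j}\prod_{i+j\leq n}\frac{\GC(s_{ij}+d_{ij})}{\GC(1-s_{ij}+d_{ij})}.
\]
Insert this and Proposition~\ref{prop:Lambda} into \eqref{eq:unfold}. On $\mathcal D_0$ we obtain
\[
Z(s,\nu,\nu')=c\,(\ii)^{\ell(e')}\prod_{i,j}\GC(s_{ij}+d_{ij}).
\]
By Lemma~\ref{lem:convergence}, the identity extends to $\mathcal D$ and then, for $\re s$ large, to the boundary point $(\nu,\nu')=(\sw/2,\sw'/2)$. There the product is $L(s,\Pi_v\times\Pi'_v)$. By \eqref{eq:e} we have $\ell(e')=(n-1)\sw'-2\ell(\mu)$, so $c\,(\ii)^{\ell(e')}=(-\ii)^{(n-1)\sw'}(-1)^{(m+1)\rb_n}$.
\end{proof}

\appendix
\section{Roots of unity}\label{sec:example}

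We show that $w_F$ cannot be omitted from Theorem~\ref{thm:II}. Take $F=\Q(\sqrt{-3})$, $n=2$, trivial weights, $\Pi'$ trivial and $m=0$. Then $w_F=6$, condition \eqref{eq:bound} holds for all $p$, and we may take $\eta(\Pi')=1$. The cycle $\cY$ is the geodesic from $0$ to $\infty$ in hyperbolic space $\mathbf H^3$.

Let $\mathfrak N$ be a prime of norm $73$, and let $\Gamma\subset\GL_2(\mathfrak r_F)$ consist of the matrices which are upper triangular modulo $\mathfrak N$. We use Cremona's modular symbols \cite{cre}. The space $\mathbf H^3$ is tessellated by ideal tetrahedra. Their edges join $b/d$ to $a/c$ with $ad-bc$ a unit, and their faces are the translates of the triangle $(0,1,\infty)$. A class in $H^1_{\rm c}(\Gamma\backslash\mathbf H^3,\Q)$ is thus a function $\phi$ on $\mathbf P^1(\mathbf F_{73})$, where $\phi(c/d)$ is the integral over that edge, subject to
\[
\phi(\zeta x)=\phi(x)\quad(\zeta^6=1),\qquad\phi(1/x)=-\phi(x),\qquad\phi(x+1)=\phi(x)+\phi(1+1/x).
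\]
The class is integral if $\phi$ takes integer values.

The relations leave $\phi(0)$ free, which accounts for the class coming from the boundary. The number $5$ is a primitive root modulo $73$, and $\phi(5^j)$ is an odd function of $j$ modulo $12$. The last relation, at $x=2,4,5,6$, forces it to be proportional to the function with
\[
\phi(5^j)=1,\ 2,\ -3,\ -2,\ -1\qquad(j=1,\dots,5).
\]
Substitution shows that this function satisfies the relation for $1\leq x\leq36$, and hence for all $x$ by the symmetry $x\mapsto-1-x$. So the cuspidal cohomology is a line. It belongs to a representation $\Pi$ of conductor $\mathfrak N$ with $\Q(\Pi)=\Q$.

Scale the cuspidal class as above, and write $\{x,y\}$ for its integral from $x$ to $y$. Since $2\equiv5^8$ and $\sqrt{-3}\equiv\pm17\equiv\pm5^{21}$ modulo $\mathfrak N$,
\[
\{0,\tfrac12\}=\phi(2)=2,\qquad\{0,\tfrac14\}=\phi(4)=-2,\qquad\{0,\tfrac{\sqrt{-3}}4\}=\phi(17)+\phi(4/17)=4 .
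\]
The Hecke eigenvalue $a_2$ satisfies $a_2\{x,y\}=\{2x,2y\}+\sum_{t\bmod2}\{\frac{x+t}2,\frac{y+t}2\}$, where $t$ runs through $\mathfrak r_F/2$. The symbol $\{0,x\}$ is unchanged when $x$ is translated by $\mathfrak r_F$ or multiplied by a unit. Hence
\[
a_2\{0,\tfrac12\}=2\{0,\tfrac14\}+2\{0,\tfrac{\sqrt{-3}}4\}-3\{0,\tfrac12\}=-2,\qquad
a_2\{0,\infty\}=5\{0,\infty\}-3\{0,\tfrac12\}.
\]
This gives $a_2=-1$ and $\phi(0)=\{0,\infty\}=1$.

The pullback of the class to $Y$ is therefore integral and takes the value $1$ on a path between cusps. So it can serve as $\eta(\Pi)$ for every $p$. Now $[\eta(\Pi),\eta(\Pi')]=\pm1$, and Theorem~\ref{thm:II} gives $\cL(0,\Pi,\Pi')=\pm\frac16$, which is integral neither at $2$ nor at $3$.

\begin{thebibliography}{LLSS23}

\bibitem[Ash80]{ash} A.~Ash, {\em Non-square-integrable cohomology of arithmetic groups}, Duke Math. J. {\bf 47} (1980).

\bibitem[BFZ96]{bfz} A.~Berenstein, S.~Fomin and A.~Zelevinsky, {\em Parametrizations of canonical bases and totally positive matrices}, Adv. Math. {\bf 122} (1996).

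\bibitem[Bor81]{bor} A.~Borel, {\em Stable real cohomology of arithmetic groups II}, in: Manifolds and Lie groups, Progr. Math. {\bf 14}, Birkh\"auser, 1981.

\bibitem[CL74]{cl} R.~W.~Carter and G.~Lusztig, {\em On the modular representations of the general linear and symmetric groups}, Math. Z. {\bf 136} (1974).

\bibitem[Clo90]{clo} L.~Clozel, {\em Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

\bibitem[Cog04]{cog} J.~W.~Cogdell, {\em Lectures on $L$-functions, converse theorems, and functoriality for $\GL_n$}, in: Fields Inst. Monogr. {\bf 20}, Amer. Math. Soc., 2004.

\bibitem[Cre84]{cre} J.~E.~Cremona, {\em Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields}, Compositio Math. {\bf 51} (1984).

\bibitem[DF24]{df} J.~Ditlevsen and J.~Frahm, {\em Construction and analysis of symmetry breaking operators for the pair $(\GL(n+1,\mathbf R),\GL(n,\mathbf R))$}, arXiv:2403.14267.

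\bibitem[HMN23]{hmn} T.~Hara, T.~Miyazaki and K.~Namikawa, {\em Uniform integrality of critical values of the Rankin--Selberg $L$-function for $\GL_n\times\GL_{n-1}$}, arXiv:2308.12200.

\bibitem[HU91]{hu} R.~Howe and T.~Umeda, {\em The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. {\bf 290} (1991).

\bibitem[IM22]{im} T.~Ishii and T.~Miyazaki, {\em Calculus of archimedean Rankin--Selberg integrals with recurrence relations}, Represent. Theory {\bf 26} (2022); arXiv:2006.04095.

\bibitem[JPSS81]{jpss} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika, {\em Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. {\bf 256} (1981).

\bibitem[Jan03]{jan} J.~C.~Jantzen, {\em Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[JLS25]{jls} Y.~Jin, D.~Liu and B.~Sun, {\em Archimedean period relations for Rankin--Selberg convolutions}, Adv. Math. {\bf 478} (2025), 110393.

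\bibitem[JT26]{jt} Y.~Jin and Z.~Tian, {\em Archimedean modular symbols for Rankin--Selberg convolutions of $\GL_n(\C)\times\GL_n(\C)$ and $\GL_n(\C)\times\GL_{n+1}(\C)$}, arXiv:2607.19133.

\bibitem[KMS00]{kms} D.~Kazhdan, B.~Mazur and C.-G.~Schmidt, {\em Relative modular symbols and Rankin--Selberg convolutions}, J. Reine Angew. Math. {\bf 519} (2000).

\bibitem[LLSS23]{llss} J.-S.~Li, D.~Liu, F.~Su and B.~Sun, {\em Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations}, Sci. China Math. {\bf 66} (2023); arXiv:2109.05272.

\bibitem[LLS24]{lls} J.-S.~Li, D.~Liu and B.~Sun, {\em Period relations for Rankin--Selberg convolutions for $\GL(n)\times\GL(n-1)$}, Compos. Math. {\bf 160} (2024).

\bibitem[Mat13]{mat} N.~Matringe, {\em Essential Whittaker functions for $\GL(n)$}, Doc. Math. {\bf 18} (2013).

\bibitem[OSZ14]{osz} N.~O'Connell, T.~Sepp\"al\"ainen and N.~Zygouras, {\em Geometric RSK correspondence, Whittaker functions and symmetrized random polymers}, Invent. Math. {\bf 197} (2014).

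\bibitem[Rag16]{rag} A.~Raghuram, {\em Critical values of Rankin--Selberg $L$-functions for $\GL_n\times\GL_{n-1}$ and the symmetric cube $L$-functions for $\GL_2$}, Forum Math. {\bf 28} (2016).

\bibitem[RS08]{rs} A.~Raghuram and F.~Shahidi, {\em On certain period relations for cusp forms on $\GL_n$}, Int. Math. Res. Not. (2008).

\bibitem[Sta01]{sta} E.~Stade, {\em Mellin transforms of $\GL(n,\mathbf R)$ Whittaker functions}, Amer. J. Math. {\bf 123} (2001).

\bibitem[Sun17]{sun} B.~Sun, {\em The nonvanishing hypothesis at infinity for Rankin--Selberg convolutions}, J. Amer. Math. Soc. {\bf 30} (2017).

\bibitem[Tat67]{tate} J.~Tate, {\em Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic number theory, Academic Press, 1967.

\bibitem[Wal92]{wal} N.~R.~Wallach, {\em Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
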